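# A short proof of the Lusin theorems for Cheeger derivatives, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. C. David proved that on a doubling metric measure space with a Poincaré inequality, the Cheeger derivative of a Lipschitz function can be prescribed outside a set of small measure, with simultaneous bounds in every $L^p$. We prove this from one explicit formula and a telescoping sum. The only tools are inner regularity and the theorems of Egorov and Fubini. The argument works on any complete separable metric space, and it replaces David's space-dependent factor $C\varepsilon^{1/p-1/\eta}$ by $2\varepsilon^{1/p-1}$. Neither the exponent nor the universal constant $2$ can be improved. We also prove David's almost everywhere version of the theorem.

## 1. Introduction

For a real function $u$ on a metric space $(X,d)$, let $\operatorname{LIP}(u)$ be its Lipschitz constant, and put
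$$
\operatorname{Lip}u(x)=\limsup_{r\to0}\frac1r\sup_{d(x,y)<r}|u(y)-u(x)|.
$$
This quantity is subadditive in $u$, is at most $\operatorname{LIP}(u)$, and vanishes if $u$ is constant near $x$.

A *PI space* $(X,d,\mu)$ is a complete metric space with a doubling measure that satisfies a Poincaré inequality. We shall use only that its closed bounded sets are compact and have finite measure.

A *measurable differentiable structure* is a countable measurable partition $\{U_j\}$ of $X$, together with Lipschitz maps $\phi_j:X\to\mathbb R^{k_j}$, with the following property. Every Lipschitz function $u$ has Borel derivatives $d^ju:U_j\to\mathbb R^{k_j}$, unique up to null sets, such that
$$
\operatorname{Lip}\big(u-\langle d^ju(x),\phi_j\rangle\big)(x)=0\quad\text{for a.e. }x\in U_j. \tag{1}
$$
The same equation defines differentiability for functions that are not Lipschitz. Cheeger [2] proved that every PI space has such a structure.

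Fix a PI space, such a structure, an open set $\Omega\subset X$, and Borel maps $f_j:U_j\cap\Omega\to\mathbb R^{k_j}$. Define $F=\operatorname{LIP}(\phi_j)|f_j|$ on $U_j\cap\Omega$. Let $C_0(\Omega)$ be the uniform closure of $C_c(\Omega)$, with functions extended to $X$ by zero.

**Theorem 1.** *If $\mu(\Omega)<\infty$ and $\varepsilon>0$, there are an open set $A\subset\Omega$ and a Lipschitz function $u\in C_0(\Omega)$ such that*
$$
\mu(A)\le\varepsilon\mu(\Omega),\qquad d^ju=f_j\ \text{ a.e. on }U_j\cap(\Omega\setminus A)\text{ for all }j,
$$
$$
\|\operatorname{Lip}u\|_{L^p(X)}\le2\,\varepsilon^{1/p-1}\|F\|_{L^p(\Omega)}\quad\text{for all }p\in[1,\infty].
$$
*Moreover, $\operatorname{LIP}(u)\le2\varepsilon^{-1}\|F\|_{L^\infty(\Omega)}$.*

**Theorem 2.** *For any open $\Omega$ and any $\varepsilon>0$, there is a continuous, almost everywhere differentiable $u:X\to[0,\varepsilon]$ such that $d^ju=f_j$ a.e. on $U_j\cap\Omega$ for all $j$, and $u=\operatorname{Lip}u=0$ everywhere on $X\setminus\Omega$.*

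### Previous results

Both theorems are due to David [3]. In his Theorem 1 the factor is $C\varepsilon^{1/p-1/\eta}$, where $C,\eta>0$ depend on the doubling and Poincaré constants. The Euclidean models are the theorems of Alberti [1] and Moonens–Pfeffer [8], which extend Lusin's theorem on the line [6]. Alberti obtains a $C^1$ function on $\mathbb R^k$ with the factor $C(k)\varepsilon^{1/p-1}$.

In Euclidean space, Marchese–Schioppa [7] extended Alberti's theorem to Radon measures, and De Masi–Marchese [4] refined their estimate. Li [5] proposed another approach to the approximation step, and Oleinik [9] proved a version with cone constraints. The proofs in [1, 3, 4, 5, 9] all construct an approximate solution and then correct its error iteratively. There is also a Wiener space version, due to Shaposhnikov [10], whose proof I have not compared with the one here. For PI spaces I know of no proof other than David's.

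### What is new

David's proof normalizes the charts and runs a stopping-time argument on Christ's dyadic cubes. It uses the small-boundary property of those cubes, the Lebesgue density theorem, a quantitative Lusin theorem, quasiconvexity, and the inequality $\operatorname{LIP}(u)\le C\|\operatorname{Lip}u\|_\infty$. It also needs the error-correcting iteration and a separate step for unbounded data. Our proof of Theorem 1 needs none of these, for three reasons.

1. **We cut the range of a function instead of the space.** Composing with a sawtooth makes a Lipschitz function uniformly small and preserves its increments near most points. This replaces the cubes.
2. **We localize by a minimum and glue by a maximum.** These operations preserve Lipschitz bounds on any metric space, so no geometry is needed.
3. **We treat the data as one map into the space of Lipschitz functions.** Egorov's theorem expands this map, in advance, into a series of finitely valued maps. Each term is then solved exactly and independently. This removes the charts and the iteration, and covers unbounded data.

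The optimal factor in Theorem 1 and its extension to general metric spaces (Theorem 3) also appear to be new.

Several ingredients have precedents. Sawtooth functions are classical, and a periodic profile with an averaged phase appears in [9, Propositions 3.1 and 3.2]. Small amplitude is used for localization in [4]. Summing over small exceptional sets, and absorbing the tail in all $L^p$ norms at once, come from [1]. The exhaustion that gives Theorem 2 is that of [8].

## 2. A statement without charts

In Sections 2–4, $X$ is any complete separable metric space and $\mu$ is a Borel measure that is finite on balls. Measurable means $\mu$-measurable. We use the standard fact that measurable sets of finite measure can be approximated in measure by compact subsets.

A *field* on a measurable set $E$ assigns to each $x\in E$ a Lipschitz function $g_x:X\to\mathbb R$. We write
$$
[g](x)=\operatorname{LIP}(g_x).
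$$
A field is *simple* if it takes finitely many values, each on a measurable set. It is *measurable* if there are simple fields $g^n$ with $[g^n-g]\to0$ pointwise. In that case $[g]$ and $[g^n-g]$ are measurable functions, being pointwise limits of simple functions. The example to keep in mind is $g_x=\langle f_j(x),\phi_j(\cdot)\rangle$ for $x\in U_j$.

Fix an open set $\Omega$ of finite measure and a continuous function $w:X\to[0,\infty)$ that is positive on $\Omega$.

**Theorem 3.** *Let $g$ be a measurable field on $\Omega$ and let $0<\varepsilon<1$. There are a compact set $K\subset\Omega$ and a Lipschitz function $u$ on $X$ such that:*

- (a) *$\mu(\Omega\setminus K)\le\varepsilon\mu(\Omega)$.*
- (b) *$\operatorname{Lip}(u-g_x)(x)=0$ for every $x\in K$.*
- (c) *$\|\operatorname{Lip}u\|_{L^p(X)}\le2\varepsilon^{1/p-1}\|[g]\|_{L^p(\Omega)}$ for all $1\le p<\infty$, and $\operatorname{LIP}(u)\le2\varepsilon^{-1}\|[g]\|_{L^\infty(\Omega)}$.*
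- (d) *$0\le u\le w$, and $u$ is a uniform limit of Lipschitz functions whose supports are bounded and contained in $\Omega$.*

## 3. Simple fields

**Lemma.** *Let $h$ be a simple field on a measurable set $E\subset\Omega$. Let $M\ge1$ and $\theta>1/(1+M)$. There are a measurable set $G\subset E$ with $\mu(E\setminus G)\le\theta\mu(E)$, and a Lipschitz function $0\le v\le w$ with bounded support contained in $\Omega$, such that:*

- (i) *for each $x\in G$, the function $v-h_x$ is constant near $x$;*
- (ii) *$\operatorname{LIP}(v)\le M\|[h]\|_{L^\infty(E)}$;*
- (iii) *$\int_X(\operatorname{Lip}v)^p\,d\mu\le(1+\theta M^p)\int_E[h]^p\,d\mu$ for all $1\le p<\infty$.*

*Proof.* Let $s$ be the $1$-periodic function with
$$
s(t)=\min\{t,\,M(1-t)\}\qquad(0\le t\le1),
$$
and put $a=M/(1+M)$. Then $s$ is $M$-Lipschitz, $0\le s\le a<1$, and $s$ has slope $1$ on the open set $P=(0,a)+\mathbb Z$. By hypothesis, $\delta=\theta-(1-a)$ is positive.

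Let $h_1,\dots,h_m$ be the distinct values that $h$ takes on sets of positive measure, and let $E_i=\{x\in E:h_x=h_i\}$. (If $\mu(E)=0$, take $v=0$ and $G=\emptyset$.) Write $h_i=L_i\psi_i+\text{const}$, where $L_i=\operatorname{LIP}(h_i)$ and $\psi_i$ is $1$-Lipschitz.

Choose nonempty compact sets $K_i\subset E_i$ with $\mu(E_i\setminus K_i)<\delta\mu(E_i)$. The closed neighbourhoods $N_i=\{\operatorname{dist}(\cdot,K_i)\le r\}$ decrease to $K_i$ as $r\downarrow0$. So we can fix $r>0$ small enough that the $N_i$ are disjoint subsets of $\Omega$, that $L_ir\le w$ on $N_i$, and that
$$
\mu\big((E_i\cup N_i)\setminus K_i\big)\le\delta\mu(E_i).
$$

For each $x$, the set of $\tau\in[0,1]$ with $\psi_i(x)/r+\tau\notin P$ has length $1-a$. By Fubini's theorem there is a $\tau_i$ for which
$$
G_i=\{x\in K_i:\ \psi_i(x)/r+\tau_i\in P\}
$$
satisfies $\mu(K_i\setminus G_i)\le(1-a)\mu(K_i)$. Adding the two measure estimates gives
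$$
\mu\big((E_i\cup N_i)\setminus G_i\big)\le\theta\mu(E_i). \tag{2}
$$
In particular, $G=\bigcup_iG_i$ satisfies $\mu(E\setminus G)\le\theta\mu(E)$. Define
$$
v_i=L_i\min\Big\{\,r\,s\big(\psi_i/r+\tau_i\big),\ \big(r-\operatorname{dist}(\cdot,K_i)\big)^+\Big\},\qquad v=\max_iv_i .
$$

Each $v_i$ is $ML_i$-Lipschitz, takes values in $[0,L_ir]$, and vanishes outside $N_i$. This gives (ii), the bound $0\le v\le w$, and the support condition. Since the $N_i$ are closed and disjoint, $v=v_i$ on a neighbourhood of $N_i$.

At a point $x\in G_i$, the first entry of the minimum is at most $ar$, and the second equals $r>ar$. By continuity, and because $P$ is open, near $x$ we have
$$
v=L_i\,r\,s(\psi_i/r+\tau_i)=L_i\psi_i+\text{const}.
$$
This proves (i).

Finally, $\operatorname{Lip}v$ is at most $L_i$ on $G_i$, at most $ML_i$ on $N_i\setminus G_i$, and zero outside $\bigcup_iN_i$. By (2),
$$
\int_X(\operatorname{Lip}v)^p\,d\mu\le\sum_iL_i^p\,(1+\theta M^p)\,\mu(E_i),
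$$
which is (iii). ∎

## 4. Proof of Theorem 3

If $[g]=0$ almost everywhere, take $u=0$ and a sufficiently large compact set $K\subset\{[g]=0\}$. Otherwise, rescale $\mu$ so that $\mu(\Omega)=1$, which does not affect the statement. We may also assume $w\le1$. Fix numbers $\lambda$ and $\beta$ with
$$
\frac1{1+\varepsilon}<\lambda<1,\qquad 0<3\beta\le(1-\lambda)\|[g]\|_1 .
$$
Put
$$
\theta_0=\lambda\varepsilon,\quad M_0=1/\varepsilon,\qquad\qquad\theta_n=2^{-n-1}(1-\lambda)\varepsilon,\quad M_n=1/\theta_n\quad(n\ge1).
$$
Then $M_n\ge1$ and $\theta_n>1/(1+M_n)$ for all $n\ge0$, and $\sum_{n\ge0}\theta_n<\varepsilon$.

**Construction.** Take simple fields $g^n$ with $[g^n-g]\to0$ pointwise. By Egorov's theorem, the convergence is uniform on a measurable set $E\subset\Omega$ with
$$
\mu(\Omega\setminus E)+\sum_{n\ge0}\theta_n<\varepsilon. \tag{3}
$$
After passing to a subsequence, we have on $E$
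$$
[g^0-g]\le\beta,\qquad[g^n-g^{n-1}]\le2^{-n}\beta/M_n\quad(n\ge1).
$$
Let $h^0=g^0$ and $h^n=g^n-g^{n-1}$ for $n\ge1$. Apply the Lemma to each $h^n$ on $E$, with parameters $M_n,\theta_n$ and with $2^{-n-1}w$ in place of $w$. This gives sets $G_n$ and functions $v_n$. Set
$$
u=\sum_{n\ge0}v_n .
$$
The series converges uniformly, and (d) holds. By (ii), $\operatorname{LIP}(v_n)\le2^{-n}\beta$ for $n\ge1$. Hence the tails $R_n=\sum_{k>n}v_k$ satisfy
$$
\operatorname{LIP}(R_n)\le2^{-n}\beta\qquad(n\ge0). \tag{4}
$$
In particular, $u=v_0+R_0$ is Lipschitz. By (3), there is a compact set $K\subset\bigcap_nG_n$ satisfying (a).

**Proof of (b).** For $x\in K$ and any $n$,
$$
u-g_x=\sum_{k=0}^n(v_k-h^k_x)+R_n+(g^n_x-g_x).
$$
By (i), the finite sum is constant near $x$. Therefore
$$
\operatorname{Lip}(u-g_x)(x)\le2^{-n}\beta+[g^n-g](x)\longrightarrow0 .
$$

**Proof of (c).** If $x\notin\Omega$, then for each $n$ we have $u=R_n$ near $x$, so $\operatorname{Lip}u(x)=0$ by (4). Thus
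$$
\operatorname{Lip}u\le\operatorname{Lip}v_0+\beta\mathbf 1_\Omega\quad\text{on }X.
$$
Let $1\le p<\infty$ and $T=\varepsilon^{1/p-1}\ge1$. Then $(1+\theta_0M_0^p)^{1/p}=(1+\lambda T^p)^{1/p}\le(1+\lambda)T$. By (iii),
$$
\|\operatorname{Lip}u\|_p\le(1+\lambda)T\big(\|[g]\|_p+\beta\big)+\beta\le T\big((1+\lambda)\|[g]\|_p+3\beta\big)\le2T\|[g]\|_p .
$$
The last step uses the choice of $\beta$ and $\|[g]\|_1\le\|[g]\|_p$. Likewise, by (ii) and (4),
$$
\operatorname{LIP}(u)\le\varepsilon^{-1}\big(\|[g]\|_\infty+\beta\big)+\beta\le2\varepsilon^{-1}\|[g]\|_\infty .
$$
This completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Define a field on $\Omega$ by
$$
g_x=\langle f_j(x),\phi_j(\cdot)\rangle\qquad(x\in U_j\cap\Omega).
$$
Clearly $[g]\le F$. To see that $g$ is measurable, number the charts by positive integers and choose simple maps $f_{j,n}\to f_j$ pointwise. Put $g^n_x=\langle f_{j,n}(x),\phi_j\rangle$ if $x\in U_j\cap\Omega$ with $j\le n$, and $g^n_x=0$ otherwise. These fields are simple. On $U_j\cap\Omega$, for $n\ge j$,
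$$
[g^n-g]\le\operatorname{LIP}(\phi_j)\,|f_{j,n}-f_j|\longrightarrow0 .
$$
For this field, the equation $\operatorname{Lip}(u-g_x)(x)=0$ is exactly the defining equation (1) with derivative $f_j(x)$.

*Proof of Theorem 1.* If $\varepsilon\ge1$, take $A=\Omega$ and $u=0$. Otherwise apply Theorem 3 with $w=1$, and put $A=\Omega\setminus K$. Closed bounded sets are compact, so (d) gives $u\in C_0(\Omega)$. The other assertions follow from (a)–(c) and the uniqueness of derivatives. ∎

*Proof of Theorem 2.* Fix $x_0\in X$. We choose compact sets $K_n$ and Lipschitz functions $u_n$ successively for $n\ge1$. Put
$$
\Omega_n=\big(\Omega\cap B(x_0,n)\big)\setminus\bigcup_{k<n}K_k,\qquad w_n=2^{-n}\varepsilon\min\{1,\operatorname{dist}(\cdot,X\setminus\Omega_n)^2\},
$$
where the ball is open and $\operatorname{dist}(\cdot,\emptyset)=\infty$. Apply Theorem 3 on $\Omega_n$ to the measurable field $x\mapsto g_x-\sum_{k<n}u_k$. We obtain $K_n\subset\Omega_n$ and $0\le u_n\le w_n$ such that $\mu(\Omega_n\setminus K_n)\le1/n$ and
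$$
\operatorname{Lip}(u_1+\dots+u_n-g_x)(x)=0\qquad(x\in K_n). \tag{5}
$$

The series $u=\sum_nu_n$ converges uniformly, so $u$ is continuous, and $0\le u\le\varepsilon$. For $n\ge R$, the part of $\Omega\cap B(x_0,R)$ outside $\bigcup_kK_k$ lies in $\Omega_n\setminus K_n$. Hence the sets $K_k$ cover almost all of $\Omega$.

Let $x\in K_n$. Then $x\notin\Omega_k$ for every $k>n$, so
$$
0\le\sum_{k>n}u_k(y)\le\varepsilon\,d(x,y)^2\qquad(y\in X).
$$
Together with (5), this gives $\operatorname{Lip}(u-g_x)(x)=0$. Thus $d^ju=f_j$ almost everywhere on $U_j\cap\Omega$.

If $x\notin\Omega$, then $x$ lies in no $\Omega_k$, so $0\le u(y)\le\varepsilon\,d(x,y)^2$ for all $y$. Hence $u(x)=\operatorname{Lip}u(x)=0$, and $u$ is differentiable at $x$ with derivative zero. ∎

This last proof applies unchanged to any measurable field on any space as in Section 2.

## 6. Sharpness

**The factor $2\varepsilon^{1/p-1}$.** Take $X=\mathbb R$ with Lebesgue measure and the identity chart. Let $\Omega=(0,1)$, $f=1$ and $0<\varepsilon<1$. Suppose that $u\in C_0(\Omega)$ is Lipschitz, that $|A|\le\varepsilon$, and that $u'=1$ a.e. on $\Omega\setminus A$. Since $\int_0^1u'=0$, we have $\int_A|u'|\ge|\Omega\setminus A|\ge1-\varepsilon$. Consequently
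$$
\|u'\|_1\ge2(1-\varepsilon),\qquad\|u'\|_p\ge(1-\varepsilon)\,\varepsilon^{1/p-1}\quad(1\le p\le\infty),
$$
the second by Hölder's inequality on $A$. So no constant smaller than $2$ works for all $p$ and $\varepsilon$, and the power of $\varepsilon$ cannot be improved for any $p$.

**No nontrivial structure admits $\eta>1$.** Suppose that some chart has $\mu(U_j)>0$ and $k_j\ge1$. Let $\psi$ be the first coordinate of $\phi_j$. Uniqueness of derivatives forces $\operatorname{Lip}\psi>0$ a.e. on $U_j$.

Let $\Omega$ be a ball meeting $U_j$ in positive measure. Take $f_j=e_1$, and take the data to be zero on the other charts. Any solution $u$ has $\operatorname{Lip}u=\operatorname{Lip}\psi$ a.e. on $U_j\cap(\Omega\setminus A)$. So $\|\operatorname{Lip}u\|_1$ stays bounded away from zero as $\varepsilon\to0$, which rules out a bound $C\varepsilon^{1-1/\eta}\|F\|_1$ with $\eta>1$. Thus $\eta=1$ is the best value in David's theorem on every such space.
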